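\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\F}{\mathcal F}
\newcommand{\Sp}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\AT}{\mathcal{AT}/\mathord{\sim}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ret}{\operatorname{Ret}}
\newcommand{\lt}{\operatorname{left}}
\newcommand{\rt}{\operatorname{right}}

\title{The metric structure of the boundary of the\\ complex of free factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bestvina--Reynolds and Hamenst\"adt identified the boundary of the
complex of free factors, as a topological space, with a space of classes
of arational trees. We compute the visual metrics on this boundary from
the trees, up to quasisymmetry. The main step is a distance formula: the
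progress made by a folding path in the complex is comparable to the
number of intervals needed to cover the path, if on each interval some
free factor is required to have bounded volume.
\end{abstract}

\section{Introduction}

Fix $N\geq 3$, and let $\F$ be the complex of conjugacy classes of
non-trivial proper free factors of $F_N$. Bestvina and Feighn proved that
$\F$ is hyperbolic \cite{BF11}. In analogy with Klarreich's theorem on
the curve complex \cite{Kla}, Bestvina--Reynolds \cite{BR} and
Hamenst\"adt \cite{Ham} constructed a homeomorphism
$$\partial\pi:\AT\to\partial\F,$$
where $\mathcal{AT}$ is the space of arational trees, and two trees are
equivalent when they have the same dual lamination. There are now
versions of this theorem for other graphs \cite{Hor,DT17} and for free
products \cite{GH}, as well as results on the dimension \cite{BHW} and
connectivity \cite{BCH} of $\partial\F$. All of these concern the
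topology of the boundary. A Gromov boundary also carries visual metrics,
which are canonical up to quasisymmetry. Our goal is to describe them in
terms of trees.

Let $G_t$ be a folding path in Outer space, and fix a threshold
$K\geq 2$. For a free factor $A$, let $A|G_t$ be the core of the
$A$-cover of $G_t$. Call an interval $J$ of times \emph{$K$-reducible} if
there is a non-trivial proper free factor $A$ with
$$\vol(A|G_t)\leq K\vol(G_t)\quad\text{for all }t\in J.$$
Let $\nu_K(s,t)$ be the least number of $K$-reducible intervals that
cover $[s,t]$.

Fix a marked rose. For each $x\in\AT$, choose any folding ray $G_t$ that
starts in the simplex of this rose and converges to a tree in $x$. Given
$y\in\AT$, let $\tau(x,y)$ be the infimum of the times at which a leaf of
the minimal lamination of $y$ contains a legal segment of length
$3\vol(G_t)$. Put
$$n(x,y)=\nu_K(0,\tau(x,y)).$$
This plays the role of the number of initial continued fraction digits
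shared by two irrational numbers. Write $(x,y)$ for the Gromov product of
$\partial\pi(x)$ and $\partial\pi(y)$, based at a petal of the rose. The
notation $a\asymp b$ means that $a\leq Cb+C$ and $b\leq Ca+C$, where $C$
depends only on $N$ and $K$. We prove:

\begin{thm}\label{main}
There is $K_0=K_0(N)$ such that the following holds for every
$K\geq K_0$. If $x,y,z\in\AT$ satisfy $y,z\neq x$ and
$n(x,y)\leq n(x,z)$, then
$$(x,y)\asymp n(x,y)\qquad\text{and}\qquad
(x,z)-(x,y)\asymp n(x,z)-n(x,y).$$
Hence the homeomorphism $\partial\pi$ is bi-H\"older and quasisymmetric,
when distances are measured by $2^{-n(x,y)}$ in $\AT$ and by a visual
metric in $\partial\F$.
\end{thm}

The function $2^{-n}$ need not itself be a metric. The last assertion
makes sense regardless, since quasisymmetry only compares ratios of
distances measured from a common point. It determines the quasisymmetry
class of the visual metrics. Theorem \ref{main} rests on a formula for
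distance in $\F$.

\begin{thm}\label{distance}
For $K\geq K_0$, every folding path and all times $s\leq t$ satisfy
$$d_\F(G_s,G_t)\asymp\nu_K(s,t).$$
\end{thm}

No thickness is assumed in either theorem. We do not determine the least
possible $K_0$, and we use the homeomorphism $\partial\pi$ as an input.

The upper bound on distance in Theorem \ref{distance} follows from
\cite{BF11}; the lower bound is the new part. The closest earlier result
is \cite[Lemma 6.16]{BR}, which says that along a ray converging to a
non-arational tree, some factor eventually has bounded volume. That lemma
is proved from the structure of the limiting tree and gives no estimate
on finite segments. For the free splitting complex, Handel and Mosher
measure progress along fold paths by their free splitting units
\cite{HM13}. They obtain further estimates from filling paths, with
partial results for $\F$; see \cite{HM26}.

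Here is the plan of the paper. Section 2 collects background. The proof
of Theorem \ref{distance} then has three steps. Section 3 shows that it
is enough to find, at every time, a short loop in one of boundedly many
factors. Section 4 produces candidates for these factors, by a nesting
argument in the spirit of Masur--Minsky \cite{MM} and of the filling
paths just mentioned. Section 5 finds short loops in the candidates,
using a form of the Unfolding Principle of \cite{BF11}. The steps are
combined in Section 6, where we view $\F$ as a coned-off free splitting
complex, as in Kapovich--Rafi \cite{KR}. Theorem \ref{main} is proved in
Section 7.

\section{Background}

A \emph{factor} is a non-trivial proper free factor of $F_N$, usually
taken up to conjugacy. A constant is \emph{uniform} if it depends only on
$N$.

\subsection{Outer Space and Folding Paths}

A \emph{graph} $G$ is a point of unprojectivized Outer space. Its
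vertices have valence at least three, so it has at most $E=3N-3$ edges.
Its universal cover is $\tilde G$. Let $f:G\to G'$ be a change of marking
that is locally isometric on edges. Two directions at a point lie in the
same \emph{gate}, and form an \emph{illegal turn}, if $f$ identifies
them. A path without illegal turns is \emph{legal}. We call $f$ a
\emph{morphism} if every vertex has at least two gates.

Folding all illegal turns of a morphism at unit speed gives a
\emph{folding path} $G_t$, with morphisms $f_{s,u}:G_s\to G_u$ for
$s\leq u$. We use the same names for their lifts. A \emph{folding ray} is
parametrized by an interval $[0,\omega)$ and restricts to a folding path
on compact subintervals. The illegal turns of $G_t$ are the turns being
folded at time $t$. Write $v(t)=\vol(G_t)$. We use the following
properties \cite[Sections 2 and 4]{BF11}.

\begin{itemize}
\item[(F1)] Legal paths map to legal paths. The length of a conjugacy
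class, and its number of illegal turns, do not increase with time.
\item[(F2)] We have $u-s\leq v(s)-v(u)$. When a loop or line in $G_s$ is
mapped to $G_u$ and tightened, a legal arc in it loses length at most
$u-s$ at each end.
\item[(F3)] Let $s\leq u\leq u'$. Points $a,b\in\tilde G_s$ have the same
image in $\tilde G_u$ if and only if they have the same image $z$ in
$\tilde G_{u'}$ and $f_{s,u'}([a,b])$ lies in the closed ball of radius
$u-s$ about $z$.
\end{itemize}

Property (F3) is Skora's description of the path; see
\cite[Proposition 2.2]{BF11}. It expresses the fact that the points of
the path farthest from $z$ are illegal turns, which retreat at unit speed.

An embedded circle in $G_s$ generates a factor. So by (F1), the interval
$[s,u]$ is $2$-reducible whenever $v(u)\geq v(s)/2$. In particular every
time has a $2$-reducible neighborhood. Volumes of cores vary
continuously, so a $K$-reducible interval stays $K$-reducible if we add
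its endpoints.

\begin{lemma}\label{stallings}
Let $G$ be a graph, and let $W$ be a marked rose with a petal
representing $g$. For a suitable metric on $W$ there is a morphism
$W\to G$ that embeds the axis of $g$ in $\tilde G$. It factors into
Stallings folds $W=W_0\to\cdots\to W_m=G$, and each edge of $W_j$ maps to
a concatenation of at most three subarcs of edges of $W_{j+1}$.
\end{lemma}

\begin{proof}
Send a vertex on the axis of $g$ in $\tilde W$ to a vertex on its axis in
$\tilde G$. Extend equivariantly, send edges to geodesics, and pull back
the metric. The petal $g$ provides two gates. After subdivision this map
factors into folds of pairs of edges \cite{Sta}. Every edge lies on a
legal line, so no point of valence one appears. Under a fold, at most two
points of valence two are sent to vertices, namely the far endpoints of
the folded pair.
\end{proof}

\subsection{Free Factor Systems}

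A non-empty set of non-trivial conjugacy classes is carried by a unique
smallest free factor system $\A$, called its \emph{support}
\cite[Section 2.6]{BFH}. We allow $\A=\{F_N\}$. A strictly increasing
chain of non-empty systems has at most $2N-1$ terms, because
$\sum_{A\in\A}(2\operatorname{rank}A-1)$ increases along it. Therefore
some subset with fewer than $2N$ elements has the same support.

Let $\A|G$ be the disjoint union of the cores $A|G$ for $A\in\A$. If $\A$
is the support of a set of classes, then their loops cover $\A|G$.
Otherwise we could delete an edge and obtain a smaller system.

\subsection{The Complexes of Free Factors and Free Splittings}

The projection $\pi(G)\subset\F$ consists of the factors represented by
subgraphs of $G$. We write $d_\F(G,G')$ for the diameter of
$\pi(G)\cup\pi(G')$.

\begin{prop}[\cite{BF11}]\label{BF}
The complex $\F$ is hyperbolic, and folding paths project to
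reparameterized quasi-geodesics with uniform constants. The diameter of
$\pi(G)\cup\{A\}$ is bounded in terms of $N$ and any upper bound for
$\vol(A|G)/\vol(G)$.
\end{prop}

Let $G_t$, $t\in[a,b]$, be a folding path, and let $g$ be primitive.
Define $\lt(g)$ as the infimum of the times at which the axis of $g$
contains a legal segment of length $3v(t)$, or as $b$ if there are no
such times. Define $\rt(g)$ as the supremum of the times at which the
axis contains a segment of length $Iv(t)$ with no legal subsegment of
length $3v(t)$, or as $a$ if there are no such times. Here $I$ is a
uniform constant specified in \cite{BF11}.

\begin{prop}[{\cite[Section 6]{BF11}, \cite[Lemma 4.2]{DT18}}]\label{proj}
If $t=\lt(g)$, or if $\lt(g)\leq t\leq\rt(g)$, then $\pi(G_t)$ is
uniformly close to the nearest point projection of $\langle g\rangle$ to
the image of the path in $\F$.
\end{prop}

Let $\Sp$ be the graph whose vertices are the one-edge free splittings of
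$F_N$, viewed as trees. Two of them are adjacent if they have a common
refinement. The edges of a graph $G$ determine a set of diameter at most
one in $\Sp$. We say that $G$ is \emph{$D$-close} to $R\in\Sp$ if this
whole set lies within distance $D$ of $R$. Here $D$ is always a positive
integer.

\begin{prop}[\cite{HM13,HM14}, {\cite[Appendix]{BF14}}]\label{HM}
The graph $\Sp$ is hyperbolic. Folding paths, and factorizations of
morphisms into Stallings folds, project to reparameterized
quasi-geodesics in $\Sp$ with uniform constants.
\end{prop}

\subsection{Arational Trees}

A tree $T$ in the boundary of Outer space is \emph{arational} if no
factor carries a leaf of its dual lamination $L(T)$. By its \emph{minimal
lamination} we mean the third derived set $L'''(T)$, which depends only
on the class of $T$.

\begin{prop}[\cite{BR}]\label{BR}
Let $x\in\AT$.
\begin{enumerate}
\item[(i)] Some folding ray starts in the simplex of the fixed rose and
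converges to a tree in $x$. The projection of any such ray converges to
$\partial\pi(x)$.
\item[(ii)] There are primitive classes $g_i$ with
$\langle g_i\rangle\to\partial\pi(x)$ and with the following property. In
any graph, each finite leaf segment of the minimal lamination of $x$ is
crossed by $g_i$ for all large $i$.
\end{enumerate}
\end{prop}

Part (i) combines Lemma 6.11, Theorem 4.4 and Proposition 7.3 of
\cite{BR}. For (ii), take embedded circles $g_i$ in graphs converging to
$T\in x$. As in the proof of \cite[Corollary 4.6]{BR}, a subsequence
converges projectively to a current of length zero in $T$. The support of
this current is $L'''(T)$ by \cite[Theorem 4.4]{BR}.

\section{Short Loops and Small Factors}

Fix a folding path. A non-trivial conjugacy class is \emph{$L$-short at
time $u$} if its loop in $G_u$ has length at most $Lv(u)$ and has at most
$L$ illegal turns.

A \emph{corner} of $\A|G_u$ is either a point of valence at least three,
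or a point of valence two whose directions form an illegal turn. Suppose
that $\A$ is the support of some loops that have $j$ illegal turns in
total. Since these loops cover $\A|G_u$, there are at most $j+2N$
corners. They cut $\A|G_u$ into at most $j+3N$ legal arcs and legal
circles.

\begin{lemma}\label{cover}
Let $L\geq2$ and $K=L(2NL+3N)$. Let $A$ be a factor, and let $S$ be a set
of times. Suppose that for each $u\in S$, the factor $A$ carries a class
$h_u$ that is $L$-short at time $u$. Then $S$ is covered by at most
$2^{2N}$ intervals that are $K$-reducible.
\end{lemma}

\begin{proof}
Let $\A$ be the support of all the $h_u$. Its members are conjugate into
$A$, so they are factors. Let $p$ be the infimum of the times $t\in S$
for which $\{h_u\mid u\leq t\}$ has support $\A$. Let $q$ be the supremum
of the times $t\in S$ for which $\{h_u\mid u\geq t\}$ has support $\A$.
Supports are realized by finite subsets. So each of $\{h_u\mid u<p\}$ and
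$\{h_u\mid u>q\}$ is empty or has strictly smaller support. By induction
on the length of chains of systems below $\A$, it suffices to show that
$[p,q]$ is $K$-reducible when $p\leq q$. This is clear if $p=q$.

Let $p<t<q$. Fewer than $2N$ of the classes $h_u$ with $u\leq t$ already
have support $\A$. By (F1), each of them has at most $L$ illegal turns at
time $t$. So the corners cut $\A|G_t$ into at most $2NL+3N$ legal arcs
and circles. Each of these is crossed by some $h_u$ with $u\geq t$. By
(F2), its length is at most
$$Lv(u)+2\bigl(v(t)-v(u)\bigr)\leq Lv(t).$$
Thus $\vol(\A|G_t)\leq Kv(t)$, and any member of $\A$ shows that $[p,q]$
is $K$-reducible.
\end{proof}

\section{Return Groups}

Let $X$ be an edge of $\tilde G$, and let $\gamma\subset\tilde G$ be a
segment. The \emph{return group} is
$$\Ret(\gamma,X)=\langle\, h'h^{-1}\mid hX\subset\gamma,\
h'X\subset\gamma\,\rangle.$$
Suppose $Y$ is a segment in another tree that embeds in $\tilde G$ under
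a given morphism. Then $\Ret(Y,X)$ means the return group of the image of
$Y$. Translating $X$ or $Y$ changes this group at most by a conjugation.

\begin{lemma}\label{blocks}
Let $H_0\to\cdots\to H_m$ be morphisms of graphs, and suppose that $H_m$
is $D$-close to a splitting in which $g\neq1$ is elliptic. Let
$\sigma\subset\tilde H_0$ be a segment or line that embeds in
$\tilde H_m$. Suppose that its image there lies on the axis of $g$ and
contains an edge. Denote all images of $\sigma$ again by $\sigma$.

Then $\{0,\ldots,m\}$ can be partitioned into at most $D$ blocks of
consecutive integers with the following property. For each block $[a,b]$
there is an edge $X\subset\sigma$ of $\tilde H_b$ such that, for every
edge $Y\subset\sigma$ of $\tilde H_a$, the group $\Ret(Y,X)$ is contained
in a factor.
\end{lemma}

\begin{proof}
Put $b_0=m$, and choose an edge $X_0\subset\sigma$ of $\tilde H_m$. Given
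$b_i$ and $X_i$, let $b_{i+1}<b_i$ be the largest index for which some
edge $X_{i+1}\subset\sigma$ of $\tilde H_{b_{i+1}}$ has
$\Ret(X_{i+1},X_i)$ contained in no factor. Stop if there is no such
index. If the process stops at $b_k$, then the blocks $[b_{i+1}+1,b_i]$
and $[0,b_k]$ have the required property. It remains to show that $k<D$.

Say that $X_i$ \emph{detects} $R\in\Sp$ if $R$ has an edge $e$ with the
following property: whenever $X_i\subset c\sigma$ with $c\in F_N$, the
element $cgc^{-1}$ is hyperbolic in $R$ and its axis contains $e$. The
edge $X_0$ detects the splitting $R_0$ dual to it.

We claim that if $X_i$ detects $R$ and $d_\Sp(R,R')\leq1$, then $X_{i+1}$
detects $R'$. Let $\hat R$ be a common refinement, and regard $e$ as an
edge of $\hat R$. Let $h_1X_i,\ldots,h_rX_i$ be the translates of $X_i$
in the image of $X_{i+1}$. Let $P\subset\hat R$ be the convex hull of the
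edges $h_je$. If $X_{i+1}\subset c\sigma$, then
$X_i\subset h_j^{-1}c\sigma$ for every $j$. So $cgc^{-1}$ is hyperbolic
in $\hat R$, and its axis contains every $h_je$, and hence contains $P$.

If $P$ collapsed to a vertex of $R'$, then every $h_jh_l^{-1}$ would fix
this vertex, and $\Ret(X_{i+1},X_i)$ would lie in a factor. So $P$
contains an edge of $R'$, which proves the claim.

By induction, $X_i$ detects every splitting within distance $i$ of $R_0$.
Since $X_i\subset\sigma$, the element $g$ is hyperbolic in all of these
splittings. Therefore $k<D$.
\end{proof}

\section{Legal and Illegal Segments}

In this section $G_u$ is a folding path and $g$ is primitive. Let
$\C(g)\subset\Sp$ be the set of splittings in which $g$ is elliptic. We
treat separately the times after and the times before the axis of $g$
acquires a long legal segment. A set of times is \emph{$D$-controlled} if
it is covered by at most $C$ intervals that are $K$-reducible, where $C$
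and $K$ depend only on $N$ and $D$.

\subsection{After a Long Legal Segment Appears}

\begin{prop}\label{legal}
Suppose that the axis of $g$ in $\tilde G_s$ contains a legal segment of
length $6v(s)$. Suppose also that $t\geq s$ and that $G_t$ is $D$-close
to a point of $\C(g)$. Then $[s,t]$ is $D$-controlled.
\end{prop}

\begin{proof}
Let $\sigma$ be the middle part, of length $4v(s)$, of the legal segment.
By (F2), its images stay on the axis of $g$. Choose times
$s=u_0<\cdots<u_m=t$ with $v(u_{j+1})\geq v(u_j)/2$, and apply Lemma
\ref{blocks} to the graphs $G_{u_j}$. The intervals between consecutive
blocks are $2$-reducible. So it suffices to treat $[u_a,u_b]$ for a
single block $[a,b]$, with its edge $X$.

We will use the following observation twice. In an immersed path of length
at least $4\vol(G)$, the edges crossed in full form a path longer than
$\vol(G)$. So their union in $G$ contains an embedded circle.

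Let $Y$ be a longest edge of $\tilde G_{u_a}$ contained in $\sigma$, let
$\lambda$ be its length, and put $c=8E+6$. By the observation, $G_{u_a}$
has an embedded circle of length at most $E\lambda$. Hence the times
$u\in[u_a,u_b]$ with $cv(u)\geq\lambda$ form a $cE$-reducible interval.

Now let $u\in[u_a,u_b]$ satisfy $cv(u)<\lambda$. In the image of $Y$ in
$\tilde G_u$, choose $2E+1$ consecutive pieces of length $4v(u)$, all at
distance at least $v(u)$ from the ends. Call an edge of $G_u$
\emph{marked} if its image in $G_{u_b}$ meets the midpoint of the edge
below $X$. There are two cases.

Suppose that some piece crosses no marked edge in full. Then $G_u$ has an
embedded circle made of unmarked edges. This circle is $E$-short. It is
carried by one of the at most two factors obtained by deleting the edge
below $X$ from $G_{u_b}$.

Otherwise, two of the pieces cross the same marked edge in the same
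direction. Let $Z$ and $hZ$ be these two crossings. Then $h$ is
represented by a legal loop of length at most $cv(u)$, so it is
$c$-short. The image of $Z$ in $\tilde G_{u_b}$ contains the midpoint of
a translate $X'$ of $X$. The length of $X$ is at most $v(u)$, so the
image of $Y$ contains both $X'$ and $hX'$. Thus $h\in\Ret(Y,X)$, and this
group lies in a factor.

The three factors just named do not depend on $u$. Apply Lemma
\ref{cover} to each of them.
\end{proof}

\subsection{Before a Long Legal Segment Appears}

Fix times $s\leq u$. For a segment or line $\gamma\subset\tilde G_s$, let
$[\gamma]$ be its tightened image in $\tilde G_u$. The \emph{weight}
$w(\gamma)$ of a segment is the number of illegal turns in $[\gamma]$.
The next lemma is a form of the Unfolding Principle of \cite{BF11}.

\begin{lemma}\label{weights}
\begin{enumerate}
\item[(i)] If a segment $\gamma$ is the concatenation of $\gamma_1$ and
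$\gamma_2$, then
$$w(\gamma_1)+w(\gamma_2)-2\leq w(\gamma)\leq w(\gamma_1)+w(\gamma_2)+1.$$
In particular, every subsegment of $\gamma$ has weight at most
$w(\gamma)+4$.
\item[(ii)] If $\gamma$ lies in a line $\ell$ and $w(\gamma)\geq2$, then
the part of $[\gamma]$ between its first and last illegal turns lies in
$[\ell]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta\subset\tilde G_s$ be a segment or line, and let $x\in\delta$.
We claim that the geodesic from $f_{s,u}(x)$ to $[\delta]$ is legal.

If it is not, then it contains distinct points $p_1,p_2$ that have the
same image $z$ at some later time $u'$. The image of each side of $x$ in
$\delta$ covers this geodesic. So $p_i$ has preimages $a_i,b_i\in\delta$
with $x\in[a_i,b_i]$. By (F3), the map $f_{s,u'}$ sends both segments
$[a_i,b_i]$ into the ball of radius $u-s$ about $z$. Their union contains
$[a_1,a_2]$. Applying (F3) again gives $p_1=p_2$, a contradiction.

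For (i), apply the claim to the common endpoint of $\gamma_1$ and
$\gamma_2$. It shows that $[\gamma]$ splits into two parts, and that each
$[\gamma_i]$ is one of these parts extended by a legal segment.

For (ii), apply the claim to $\ell$ and the two endpoints of $\gamma$. If
their images had the same projection to $[\ell]$, we would have
$w(\gamma)\leq1$. So $[\gamma]$ is a segment of $[\ell]$ extended at each
end by a legal segment.
\end{proof}

Apply Lemma \ref{stallings} to $G_s$ and any rose with petal $g$. This
gives $W_0\to\cdots\to W_m=G_s$. The axis of $g$ in each $\tilde W_j$
embeds in $\tilde G_s$. So its segments have weights, and so do the edges
of $W_j$ crossed by $g$. Let $M_j$ be the largest weight of such an edge.
The graphs $W_j$ do not depend on $u$, while the numbers $M_j$ do. Edges
of $G_s$ are legal, so Lemmas \ref{stallings} and \ref{weights} give
\begin{equation}\label{step}
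M_m=0,\qquad M_j\leq3M_{j+1}+14.
\end{equation}

\begin{lemma}\label{heavy}
There is an increasing function $\Phi$, depending only on $N$, with the
following property. Suppose that the axis of $g$ in $\tilde G_u$ has no
legal segment of length $6v(u)$, and that $M_b\leq M$. Let $X$ be an edge
of $\tilde W_b$, and let $\gamma$ be a segment of the axis of $g$ in
$\tilde W_b$. Suppose that $w(\gamma)\geq\Phi(M)$ and that
$\Ret(\gamma,X)$ lies in a factor $A$.

Then some class that is $\Phi(M)$-short at time $u$ is carried by $A$, or
by a component of the complement in $W_b$ of the edge below $X$.
\end{lemma}

\begin{proof}
After losing weight at most $2M+10$, we may assume that $\gamma$ is a
union of edges. Order the oriented edges of $W_b$ so that the two
orientations of the edge below $X$ come first. We find a sufficient
weight $\Phi_k$ by induction on the number $k\leq2E$ of oriented edges of
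$W_b$ crossed by $\gamma$. For $k=0$ we may take $\Phi_0=1$.

\emph{Step 1: loops of prescribed weight.} Let $e$ be the first oriented
edge, in our order, that $\gamma$ crosses. If some edge subpath that does
not cross $e$ has weight at least $\Phi_{k-1}$, apply the inductive
hypothesis to it. Otherwise, the initial points $x_0,\ldots,x_r$ of the
crossings of $e$ cut $\gamma$ into pieces of weight at most
$Q=\Phi_{k-1}+M+1$.

Let $h_i$ take the crossing at $x_0$ to the crossing at $x_i$. If $e$
lies below $X$, then all the $h_i$ belong to $A$. If not, then $\gamma$
avoids the orbit of $X$, and all the $h_i$ are carried by one component
of the complement. So it suffices to find a short class in the support of
some of the $h_i$.

For $i\geq1$, the translates of $[x_0,x_i]$ by powers of $h_i$ meet in
translates of the turn that $\gamma$ takes at $x_i$. So $[x_0,x_i]$ is a
fundamental domain for the axis of $h_i$ in $\tilde G_s$. It follows that
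$h_i$ has at most $w([x_0,x_i])+1$ illegal turns at time $u$.

By Lemma \ref{weights}(i), the weight of $[x_0,x_i]$ grows by at most
$Q+1$ when $i$ grows by one, and for $i=r$ it is at least
$w(\gamma)-2Q-2$. Define integers by
$$n_1=1,\qquad P_l=2N+\sum_{j\leq l}(n_j+Q+1),\qquad n_{l+1}=P_l+3,$$
and put $\Phi_k=n_{2N}+2Q+2$. If $w(\gamma)\geq\Phi_k$, then for each
$l\leq2N$ there is an index $i(l)$ with
$$n_l\leq w([x_0,x_{i(l)}])\leq n_l+Q.$$

\emph{Step 2: a short loop.} Let $\A_l$ be the support of
$h_{i(1)},\ldots,h_{i(l)}$. Then $\A_l|G_u$ has at most $P_l$ corners.
The chain $\A_1,\ldots,\A_{2N}$ cannot increase strictly. So for some $l$
the class $h=h_{i(l+1)}$ is carried by $\A_l$.

By Lemma \ref{weights}(ii), the axes of $h$ and $g$ in $\tilde G_u$ share
a segment with at least $P_l+1$ illegal turns in its interior. This
segment immerses in $\A_l|G_u$, and its illegal turns go to corners. Two
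of the first $P_l+1$ turns go to the same corner. The subpath between
them closes up to a non-trivial class carried by $\A_l$. It consists of
at most $P_l$ legal segments of the axis of $g$, each shorter than
$6v(u)$. So this class is $6P_l$-short at time $u$.

All constants in this argument depend only on $N$ and $M$. Take $\Phi(M)$
to exceed $\Phi_{2E}+2M+10$ and all the numbers $6P_l$ that occur.
\end{proof}

\begin{prop}\label{illegal}
Suppose that $G_s$ is $D$-close to a point of $\C(g)$. Let $S$ be the set
of times $u\geq s$ at which the axis of $g$ has no legal segment of
length $6v(u)$. Then $S$ is $D$-controlled.
\end{prop}

\begin{proof}
Apply Lemma \ref{blocks} to $W_0\to\cdots\to W_m$, with $\sigma$ the
whole axis of $g$. We make a list of factors, starting with
$\langle g\rangle$. For each block $[a,b]$, with its edge $X$, add
\begin{itemize}
\item the at most two factors obtained by deleting the edge below $X$
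from $W_b$, and
\item a factor containing $\Ret(Y,X)$, for one lift $Y\subset\sigma$ of
each edge of $W_a$ crossed by $g$.
\end{itemize}
The list has at most $1+D(E+2)$ entries and does not depend on $u$. By
Lemma \ref{cover}, it suffices to show that at each time $u\in S$ some
entry carries an $L$-short class, where $L$ depends only on $N$ and $D$.

Put $B_0=0$ and $B_{i+1}=3\Phi(B_i)+14$. Number the blocks $0,1,\ldots$,
starting with the one that contains $m$. Suppose that block $i$ is
$[a,b]$ and that $M_b\leq B_i$. By \eqref{step}, this holds for $i=0$.

If $M_a\geq\Phi(B_i)$, apply Lemma \ref{heavy} to the image of an edge
$Y$ of weight $M_a$. This gives a $\Phi(B_i)$-short class in a listed
factor. If $M_a<\Phi(B_i)$ and $a>0$, then $M_{a-1}\leq B_{i+1}$ by
\eqref{step}, and we pass to the next block.

The remaining possibility is that $M_0<\Phi(B_i)$ for some $i<D$. Now
$M_0$ is the weight of the petal $g$. So $g$ has at most $\Phi(B_i)+1$
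illegal turns at time $u$. Since $u\in S$, it has at least one, and the
legal segments between them are shorter than $6v(u)$. Thus $g$ itself is
$6(\Phi(B_i)+1)$-short.
\end{proof}

\section{The Distance Formula}

\begin{lemma}\label{convex}
For primitive $g$, the set $\C(g)$ is uniformly quasi-convex in $\Sp$.
\end{lemma}

\begin{proof}
Let $R,R'\in\C(g)$. The element $g$ is primitive in the vertex group of
$R$ that contains it. So there is a rose $W$ with petal $g$ that is
$1$-close to $R$. Let $G$ be a graph with an edge $e$ dual to $R'$. The
loop $g$ does not cross $e$.

Apply Lemma \ref{stallings}. The loop $g$ in $W_j$ immerses in $G$, so it
misses the preimage of the midpoint of $e$. Hence every $W_j$ has an edge
dual to a point of $\C(g)$. The lemma follows from Proposition \ref{HM}.
\end{proof}

\begin{prop}\label{bounded}
If $d_\F(G_s,G_t)\leq D$, then $[s,t]$ is $D$-controlled.
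\end{prop}

\begin{proof}
Choose factors $A_0,\ldots,A_k$ with $A_0\in\pi(G_s)$ and
$A_k\in\pi(G_t)$, where consecutive ones are equal or adjacent and
$k\geq1$ is bounded in terms of $N$ and $D$. Choose $R_i\in\Sp$ in which
$A_i$ is elliptic, with $R_0$ dual to an edge of $G_s$ and $R_k$ dual to
an edge of $G_t$. Let $g_i$ be a primitive element of the smaller of
$A_{i-1}$ and $A_i$. Then $R_{i-1},R_i\in\C(g_i)$.

By Proposition \ref{HM}, the folding path over $[s,t]$ stays near a
geodesic from $R_0$ to $R_k$. Geodesic polygons in $\Sp$ are thin. So by
Lemma \ref{convex} there is $D'=D'(N,D)$ such that each $G_u$ with
$u\in[s,t]$ is $D'$-close to a point of some $\C(g_i)$. Let $S_i$ be the
set of times for which this holds with index $i$.

The infimum and supremum of $S_i$ have $2$-reducible neighborhoods. It is
therefore enough to show that $[s',t']$ is $D'$-controlled whenever
$s',t'\in S_i$. Let $U$ be the set of times $u\in[s',t']$ at which the
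axis of $g_i$ has a legal segment of length $6v(u)$. Proposition
\ref{illegal} controls the complement of $U$. If $U\neq\emptyset$, choose
$r\in U$ so that $[\inf U,r]$ is $2$-reducible. Proposition \ref{legal}
then controls $[r,t']$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{distance}]
Write $d=d_\F(G_s,G_t)$. By Proposition \ref{BF}, there are uniform
constants $C_1$ and $D_0$ such that $[s,t]$ is a union of at most
$C_1d+C_1$ closed intervals whose images have diameter at most $D_0$. Let
$K_0\geq2$ and $C_2$ be the constants given by Proposition \ref{bounded}
for $D_0$. For $K\geq K_0$ we get
$$\nu_K(s,t)\leq\nu_{K_0}(s,t)\leq C_2(C_1d+C_1).$$
Conversely, Proposition \ref{BF} bounds the diameter of the image of a
closed $K$-reducible interval by some $C_3=C_3(N,K)$. Hence
$d\leq C_3\,\nu_K(s,t)$.
\end{proof}

\section{Visual Metrics on the Boundary}

Fix $x\in\AT$, and let $G_t$, $t\in[0,\omega)$, be the ray chosen for it.
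Set $\tau(x,y)=\omega$ if no leaf of the minimal lamination of $y$ ever
contains a legal segment of length $3v(t)$. In this section $O(1)$ denotes
a uniformly bounded quantity.

\begin{prop}\label{product}
If $y\neq x$, then $\tau=\tau(x,y)<\omega$ and
$$(x,y)=d_\F(G_0,G_\tau)+O(1).$$
\end{prop}

\begin{proof}
Let $g_i$ be the classes given by Proposition \ref{BR}(ii) for $y$. Fix
$b\in(0,\omega)$, restrict the ray to $[0,b]$, and put
$\tau_b=\min\{\tau,b\}$. Choose a $2$-reducible interval $[p,q]$ that is
a neighborhood of $\tau_b$ in $[0,b]$.

By (F2), a line that has a legal segment of length $3v(t)$ at one time
has such a segment at all later times. If $q<b$, then $q>\tau$, so some
leaf of the minimal lamination of $y$ has such a segment at time $q$.
Hence $\lt(g_i)\leq q$ for large $i$. If $p>0$, then $p<\tau$, so no leaf
has such a segment at time $p$. Hence $\rt(g_i)\geq p$ for large $i$.
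These inequalities hold trivially when $q=b$ and when $p=0$,
respectively.

So for large $i$, either $\lt(g_i)\in[p,q]$ or
$\lt(g_i)\leq p\leq\rt(g_i)$. By Proposition \ref{proj}, the nearest
point projection of $\langle g_i\rangle$ to the image of $[0,b]$ is
uniformly close to $\pi(G_{\tau_b})$. This image is a uniform
reparameterized quasi-geodesic that starts near the basepoint. So the
Gromov product of $\langle g_i\rangle$ and $\pi(G_b)$ equals
$d_\F(G_0,G_{\tau_b})+O(1)$.

Let $i\to\infty$, and then let $b\to\omega$. If $\tau=\omega$, we obtain
$(x,y)=\infty$, which contradicts the injectivity of $\partial\pi$. So
$\tau<\omega$, and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{product} and Theorem \ref{distance} give
$(x,y)\asymp n(x,y)$.

Put $s=\tau(x,y)$ and $t=\tau(x,z)$, and suppose first that $s\leq t$.
The ray projects to a uniform reparameterized quasi-geodesic, so
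Proposition \ref{product} gives
$$(x,z)-(x,y)=d_\F(G_s,G_t)+O(1).$$
A cover of $[0,t]$ by intervals can be split into covers of $[0,s]$ and
$[s,t]$ that share at most one interval. Therefore
$$\nu_K(s,t)-1\leq n(x,z)-n(x,y)\leq\nu_K(s,t).$$
Theorem \ref{distance} now gives the second comparison. If instead
$s>t$, then $n(x,y)=n(x,z)$, and the same argument with $y$ and $z$
exchanged shows that $|(x,z)-(x,y)|$ is bounded.

Finally, let $\rho=2^{-n}$, and let $d$ be a visual metric on
$\partial\F$, transported to $\AT$ by $\partial\pi$. For some
$\epsilon>0$, the distance $d(x,y)$ agrees with $e^{-\epsilon(x,y)}$ up
to a bounded factor. Exponentiating the two comparisons gives
$\alpha,C\geq1$ such that, for all $y,z\neq x$,
$$C^{-1}\rho(x,y)^{\alpha}\leq d(x,y)\leq C\rho(x,y)^{1/\alpha}$$
and
$$\frac{d(x,y)}{d(x,z)}\leq C\max\{r^{\alpha},r^{1/\alpha}\},
\qquad\text{where } r=\frac{\rho(x,y)}{\rho(x,z)}.$$
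These are the bi-H\"older and quasisymmetry inequalities.
\end{proof}

\end{document}
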